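\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\AA{\mathbb{A}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\ed{\mathrm{ed}}
\def\Tr{\mathrm{Tr}}
\def\NU{\mathrm{NU}}
\def\ol{\overline}
\def\dra{\dashrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{constr}[theorem]{Construction}

\begin{document}
\title{Strongly incompressible varieties of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $k$ be a field of infinite transcendence degree over $\QQ$. We construct a strongly incompressible $G$-variety of dimension $d\geq 2$ whenever $G$ has no faithful action on a rationally connected $d$-fold, and whenever $G$ has an abelian subgroup of rank greater than $d$. The dimension of such a variety is always smaller than the essential dimension of $G$. If $k$ is algebraically closed, this is the only obstruction for surfaces, and the only obstruction in every dimension $d\geq 2$ for abelian groups.
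\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nontrivial finite group and let $k$ be a field of characteristic $0$. A \emph{compression} of a faithful $G$-variety $X$ is a dominant equivariant rational map from $X$ to a faithful $G$-variety. If all compressions of $X$ are birational, then $X$ is called \emph{strongly incompressible}. Equivalently, the $G$-Galois algebra $k(X)/k(X)^G$ does not descend to a proper subfield of $k(X)^G$ containing $k$. The notion is due to Z.~Reichstein, who gave examples among curves and raised the problem of classification in \cite{Re04}; see also \cite[\S 7.1]{Re10}.

M.~Garcia-Armas \cite{GA16} solved the existence problem for curves. He showed that a strongly incompressible $G$-curve exists if $G$ has no faithful action on a curve of genus $0$, and that the converse holds when $k$ is algebraically closed. His paper mentions examples of surfaces, found for certain groups by N.~Fakhruddin and by R.~Pardini. We have not found any example of dimension at least $3$ in the literature.

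In this paper, we treat all dimensions $d\geq 2$. The role of the curves of genus $0$ is played by the rationally connected varieties.

\begin{theorem}[see Section \ref{Sect_Main}]\label{Thm_Intro_RC}
Let $d\geq 2$ and let $k$ have infinite transcendence degree over $\QQ$. If $G$ has no faithful action on a rationally connected $d$-fold over $\ol k$, then there exists a smooth projective strongly incompressible $G$-variety of dimension $d$ over $k$.
\end{theorem}

The examples are generic complete intersections of invariant hypersurfaces, defined in Section \ref{Sect_CI}. They are test objects for the whole problem, in the following sense.

\begin{theorem}[see Section \ref{Sect_Main}]\label{Thm_Intro_Criterion}
Let $d\geq 2$ and let $k$ be algebraically closed of infinite transcendence degree over $\QQ$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item There exists a non-uniruled strongly incompressible $G$-variety of dimension $d$.
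\item Some irreducible faithful $G$-variety of dimension $d$ has no compression onto a uniruled variety.
\item For all large multiples $N$ of $2|G|$, the generic complete intersection of dimension $d$ and degree $N$ has no compression onto a rationally connected variety.
\item For all large multiples $N$ of $2|G|$, this complete intersection is strongly incompressible.
\end{enumerate}
\end{theorem}

In Sections \ref{Sect_Central} to \ref{Sect_Surfaces}, we verify condition (ii) for many groups that do act on rationally connected $d$-folds. The natural limit is set by the essential dimension $\ed_k(G)$, the least dimension of a compression of a faithful linear representation \cite{BR97}. By \cite{PS16,Bi21}, there is a constant $J(d)$ such that every finite group acting faithfully on a rationally connected $d$-fold has an abelian subgroup of index at most $J(d)$.

\begin{theorem}\label{Thm_Intro_List}
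Let $d\geq 2$. In {\upshape(b)--(d)}, assume that $k$ has infinite transcendence degree over $\QQ$.
\begin{enumerate}[\upshape(a)]
\item (Prop. \ref{Prop_Upper}) If a strongly incompressible $G$-variety of dimension $d$ exists over $k$, then $d<\ed_k(G)$.
\item (Thm. \ref{Thm_Surfaces}) If $\ed_{\ol k}(G)\geq 3$, there exists a strongly incompressible $G$-surface.
\item (Thm. \ref{Thm_Abelian}) If $G$ has an abelian subgroup of rank greater than $d$, there exists a strongly incompressible $G$-variety of dimension $d$.
\item (Cor. \ref{Cor_Jordan}) The same conclusion holds if $\ed_{\ol k}(G)>d\,J(d)$.
\end{enumerate}
\end{theorem}

For instance, $S_n$ has strongly incompressible complex varieties of every dimension $d$ with $2\leq d<\lfloor n/2\rfloor$. We also obtain complete answers in the following cases.

\begin{cor}\label{Cor_Intro}
Let $k$ be algebraically closed of infinite transcendence degree over $\QQ$, and let $d\geq 2$. Suppose that $d=2$, or that $G$ is abelian, or that $G$ is a $p$-group with $p>d+1$. Then a strongly incompressible $G$-variety of dimension $d$ exists if and only if $d<\ed_k(G)$.
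\end{cor}

The groups of essential dimension at most $2$ were listed by A.~Duncan \cite{Du13}, so the answer for surfaces is explicit. The equivalence in Corollary \ref{Cor_Intro} fails for $d=1$, as the Klein group shows. We expect it to hold for all $G$ and all $d\geq 2$, but we do not prove this. Our existence proofs also leave out fields such as $\ol\QQ$.

We use several ideas from earlier work. The complete intersections are those of Godeaux and Serre. Reichstein and Scavia \cite{ReS21} degenerate them to a given $G$-variety in order to bound essential dimension, under the same hypothesis on $k$. Section \ref{Sect_Nonuniruled} is modelled on the study of degenerations through minimal dlt models in \cite{NX16}. It contains a rigidity statement analogous to those of \cite{Ma83,GP09} for targets of general type and of \cite{HKP06} for morphisms. Non-uniruled fixed divisors appear as invariants of birational actions in \cite{Pr13}, and our analysis of rational surfaces follows the pattern of \cite{Du13}.

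\section{Notation and preliminaries}

All fields have characteristic $0$. Except in Section \ref{Sect_Upper}, varieties are irreducible and the default base field is an uncountable algebraically closed field $\Omega\supset k$. Results stated over $\mathbb{C}$ are used through the Lefschetz principle. We use the word ``compression'' for the target as well as for the map. The existence of a non-birational, a uniruled, or a rationally connected compression is insensitive to extensions of algebraically closed base fields, as one sees by spreading out and specializing. The same applies to the existence of a dominant rational map onto a given variety.

A divisorial valuation $v$ is called \emph{uniruled} if its residue field $\kappa(v)$ is the function field of a uniruled variety. We will need the following facts.
\begin{enumerate}[\upshape(F1)]
\item A smooth projective variety is non-uniruled if and only if its canonical class is pseudo-effective \cite{BDPP13}. The base of the maximal rationally connected fibration is not uniruled \cite{GHS03}.
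\item The restriction of a divisorial valuation to a subfield containing the base field is trivial or a multiple of a divisorial valuation (Abhyankar's inequality and \cite[Lemma 2.45]{KM98}).
\item A divisorial valuation that is exceptional over a klt variety is uniruled, because the fibres of a resolution are rationally chain connected \cite{HM07}. In particular, a non-uniruled valuation is a divisor on every projective klt model.
\item Suppose that $G$ acts faithfully on a function field and preserves a divisorial valuation $v$. The kernel of the action on $\kappa(v)$ acts faithfully on $\mathfrak m_v/\mathfrak m_v^2$, through a character with values in $\Omega^\times$. Hence it is cyclic and central, and it is trivial if $v$ has an invariant uniformizer.
\item (Going down \cite[Prop. A.2]{RY00}.) If a finite abelian group fixes a smooth point of $X$, and $X\dra Y$ is an equivariant map to a projective variety, then the group fixes a point of $Y$.
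\end{enumerate}

\begin{defin}
We say that $G$ has property $(\NU_d)$ if some faithful $G$-variety of dimension $d$ has no uniruled compression.
\end{defin}

Clearly $G$ has $(\NU_1)$ if it does not embed in $\PGL_2(\Omega)$.

\begin{lemma}\label{Lemma_Dimension}
If $X$ has a compression $Y$ with $\dim Y<\dim X$, then it has a uniruled compression of dimension $\dim X$.
\end{lemma}

\begin{proof}
Adjoin to $\Omega(Y)$ a transcendence basis of $\Omega(X)^G$ over $\Omega(Y)^G$.
\end{proof}

\section{Strong incompressibility and essential dimension}\label{Sect_Upper}

In this section $k$ is any field of characteristic $0$. As in \cite{GA16}, a $G$-variety may be reducible, provided that $G$ permutes its components transitively. The following result extends \cite[Example 5]{Re04}.

\begin{prop}\label{Prop_Upper}
If $X$ is a strongly incompressible $G$-variety, then $\dim X<\ed_k(G)$.
\end{prop}

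\begin{proof}
Suppose that there is a compression $\varphi\colon V\dra Y$ of a faithful representation with $\dim Y\leq\dim X$. We may assume that $Y$ is smooth and affine with free action, and that $\varphi$ is a smooth morphism on a dense invariant open set $V^0$. Since $V$ is versal, there is an equivariant rational map $X\dra V^0$. Its composite with $\varphi$ is a compression onto its image, hence birational onto it. Thus $X$ is equivariantly birational to $Y$, and $Y$ is strongly incompressible.

The variety $Y$ has positive dimension and $Y(k)$ is dense. Choose $y_1,y_2\in Y(k)$ in different orbits and $v\in V^0(k)$. Choose linear maps $T_{y_i}Y\to V$ whose composites with $d\varphi_v$ are bijective. The action is free and taking invariants is exact, so there is an equivariant morphism $h\colon Y\to V$ with $h(y_1)=h(y_2)=v$ and with these differentials. Then $\varphi\circ h$ is \'etale at two points of one fibre. It is therefore a compression of degree at least $2$, a contradiction.
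\end{proof}

\section{Invariant complete intersections}\label{Sect_CI}

Fix $d\geq 1$. Let $V$ be the sum of $n=2d+2$ copies of the regular representation of $G$, and put $\PP=\PP(V)$ and $c=\dim\PP-d$. Let $\PP^\circ\subset\PP$ be the open set of points whose $|G|$ translates are linearly independent; the action on it is free. Over $\Omega$, the space $V$ is a product of spaces of $r\times nr$ matrices, and $\PP^\circ$ is the locus where all these matrices have full rank. Hence its complement has codimension at least $n>d+1$.

Let $S_N$ be the space of invariant forms of degree $N$; it is defined over $\QQ$. From now on $N$ is a large multiple of $|G|$, so that $S_N$ embeds $\PP/G$ in a projective space. A family of elements of $S_N$ is \emph{generic} over a countable field $k_0$ if its coordinates in a $\QQ$-basis are algebraically independent over $k_0$. If $k_0$ is not mentioned, it is $\ol\QQ$. A \emph{generic complete intersection of degree $N$} is a variety
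$$
X=\{F_1=\dots=F_c=0\}\subset\PP
$$
with $F_1,\dots,F_c\in S_N$ generic. It is smooth and irreducible, it lies in $\PP^\circ$, and $\omega_X=\cO_X(cN-\dim V)$ is ample. It can be defined over any field of infinite transcendence degree. The existence of compressions of the kinds considered above does not depend on the choice of generic equations.

\begin{lemma}\label{Lemma_Forms}
Let $X$ be a generic complete intersection of dimension $d\geq 2$.
\begin{enumerate}[\upshape(a)]
\item Every $G$-linearized line bundle on $X$ is isomorphic, as a line bundle, to some $\cO_X(j)$.
\item $H^0(X,\Omega_X^e(-j))=0$ for $0<e<d$ and $j\geq 0$.
\item Every uniruled compression of $X$ is rationally connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $d\geq 3$ this is the Grothendieck--Lefschetz theorem. For $d=2$ we use the Noether--Lefschetz theorem of \cite{RaS09}: if $M$ is a very ample line bundle on a smooth projective threefold $T$ and $\omega_T\otimes M$ is globally generated, then $T$ and the geometric generic member of a linear system embedding $T$ by $M$ have the same Picard group. Take $T=Z/G$, where $Z\subset\PP^\circ$ is cut out by $F_1,\dots,F_{c-1}$. Since $n$ is even, $\det V$ is trivial, so $\omega_Z(N)=\cO_Z(cN-\dim V)$ as linearized bundles. This bundle is generated by invariant forms, since its degree is a positive multiple of $|G|$. Thus every line bundle on $X/G$ extends to $Z/G$. We conclude because $\mathrm{Pic}(Z)$ is generated by $\cO_Z(1)$.

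(b) This follows from the Lefschetz hyperplane theorem for $j=0$, and from Akizuki--Nakano vanishing for $j>0$.

(c) Let $Y$ be a uniruled compression, and let $Z$ be a smooth projective $G$-model of the base of its maximal rationally connected fibration. Then $e=\dim Z<d$. The map $g\colon X\dra Z$ is defined outside codimension $2$, so $g^*\omega_Z$ extends to a linearized line bundle on $X$. This bundle is $\cO_X(j)$ by (a), and $j\geq 0$ by (F1). It injects into $\Omega_X^e$, so $e=0$ by (b).
\end{proof}

\begin{constr}\label{Constr_Degeneration}
Let $F_1^0,\dots,F_c^0\in S_N$ be defined over a countable field $k_0$, and let $H_1,\dots,H_c\in S_N$ be generic over $k_0$. The equations $F_i^0=tH_i$ define a family over $\AA^1$, whose geometric generic fibre is a complete intersection that is generic over $k_0$. Any rational map from this fibre is defined over the function field of a smooth curve $B\to\AA^1$ having a point $o$ above $0$. We write $s$ for a local parameter at $o$, and $\cX\subset\PP\times B$ for the closure of the generic fibre. We shrink $B$ around $o$ whenever convenient.
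\end{constr}

\begin{prop}[{cf. \cite{ReS21}}]\label{Prop_Specialization}
Suppose that a subgroup $G'\subset G$ has $(\NU_d)$. Then for all large $N$ the generic complete intersection of degree $N$ has no uniruled compression. In particular, $G$ has $(\NU_d)$.
\end{prop}

\begin{proof}
Let $X_0$ be a faithful $G'$-variety of dimension $d$ with no uniruled compression. The algebra of rational functions on $G\times_{G'}X_0$ is \'etale over its field of invariants. It is therefore generated, as a total ring of fractions, by $d+2$ functions. Complete these to $h_1=1,h_2,\dots,h_n$. The translates of the $h_j$ define an equivariant map $G\times_{G'}X_0\dra\PP$ that is birational onto its image. In particular, the image meets the free locus.

For large $N$, there are $F_1^0,\dots,F_c^0\in S_N$ that vanish on this image and have independent differentials at the generic point of $X_0$. Apply Construction \ref{Constr_Degeneration}. Then $\cX\to B$ is smooth at the generic point of $X_0\times\{o\}$. This gives a $G'$-invariant divisorial valuation $v$ with $v(s)=1$ and $\kappa(v)=\Omega(X_0)$.

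Suppose that the geometric generic fibre has a uniruled compression. We may assume that it is the generic fibre of some $\cY\to B$. The restriction $w$ of $v$ to $\Omega(\cY)$ is divisorial by (F2), so we may take it to be a component of $\cY_o$. Rational curves specialize to unions of rational curves, so $w$ is uniruled. By (F4), $G'$ acts faithfully on $\kappa(w)\subset\Omega(X_0)$. This contradicts the choice of $X_0$.
\end{proof}

\begin{lemma}\label{Lemma_Products}
In Construction \ref{Constr_Degeneration}, suppose that $F_i^0=\prod_jF_{ij}$, and that the divisors $\{F_{ij}=0\}$ have simple normal crossings along $X_0=\{F_1^0=\dots=F_c^0=0\}$. Then $\cX$ is Gorenstein and klt, and $\cX_o=X_0$ is reduced. Every divisorial valuation centred over $o$, other than a component of $X_0$, is uniruled.
\end{lemma}

\begin{proof}
By Bertini's theorem, those $F_{ij}$ and $H_i$ that vanish at a given point of $X_0$ are part of a system of local coordinates $x_{ij},z_i$. In suitable formal coordinates, the $i$-th equation of the family reads
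$$
\textstyle\prod_jx_{ij}=s^e\qquad\text{or}\qquad\prod_jx_{ij}=s^ez_i,
$$
where $e$ is the order of $t$ at $o$. These equations define a complete intersection that is irreducible and smooth away from $s=0$, and whose fibre at $s=0$ is reduced. It is thus normal, and it is a toric variety. Gorenstein toric singularities are klt, so (F3) gives the last assertion.
\end{proof}

\begin{lemma}\label{Lemma_Constant}
Let $k_0\subset\Omega$ be countable and algebraically closed. A complete intersection that is generic over $k_0$ does not dominate any non-uniruled $d$-fold defined over $k_0$.
\end{lemma}

\begin{proof}
Let each $F_i^0$ be the product of all translates of $N/|G|$ general linear forms. Then $X_0$ is a union of general $d$-planes, so it lies in $\PP^\circ$. At a point of $\PP^\circ$, the vanishing of distinct translates of a linear form imposes independent conditions on that form. A dimension count then shows that the factors vanishing at any point of $\PP^\circ$ are linearly independent. Hence Lemma \ref{Lemma_Products} applies, and all divisorial valuations of $\cX$ centred over $o$ are uniruled.

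If the assertion failed for a $d$-fold $Y$, we would obtain a generically finite dominant map $\cX\dra Y\times B$. An extension to $\Omega(\cX)$ of the valuation given by $Y\times\{o\}$ would not be uniruled.
\end{proof}

\section{Maps onto non-uniruled varieties}\label{Sect_Nonuniruled}

Let $B$ be a smooth curve over an algebraically closed field, and let $o\in B$. Let $\cX$ and $\cY^0$ be projective over $B$, and let $\cX\dra\cY^0$ be dominant and generically finite over $B$. We assume that $\cX$ is normal and Gorenstein with $\cX_o$ reduced. We also assume that $\cY^0$ is smooth, that $\cY^0_o$ is a reduced simple normal crossing divisor, and that the geometric generic fibre of $\cY^0$ is irreducible and not uniruled.

For a divisorial valuation $v$ of $\cX$, let $a_\cX(v)$ be its log discrepancy for the pair $(\cX,\cX_o)$. If $\cY$ is a model of $\cY^0$ and $v$ restricts to $e\,w$, with $w$ divisorial, let $a_\cY(v)$ be $e$ times the log discrepancy of $w$ for $(\cY,\cY_o)$. The next lemma is a substitute for a minimal model of $\cY^0$, whose existence we do not assume.

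\begin{lemma}\label{Lemma_Model}
There is a $\QQ$-factorial terminal model $\cY$ of $\cY^0$, projective over $B$, such that $(\cY,\cY_o)$ is dlt and
$$
a_\cX(v)\leq a_\cY(v)
$$
whenever the centre of $v$ on $\cY$ is a divisor or contains an lc centre of $(\cY,\cY_o)$.
\end{lemma}

\begin{proof}
See Appendix \ref{Appendix}.
\end{proof}

\begin{prop}\label{Prop_Rigidity}
Let $X$ be a generic complete intersection of dimension $d\geq 1$, defined over a countable algebraically closed field $k_1\subset\Omega$. If $Y$ is a non-uniruled compression of $X_\Omega$ of dimension $d$, then the subfield $\Omega(Y)\subset\Omega(X)$ is defined over $k_1$.
\end{prop}

\begin{proof}
By induction on the transcendence degree of a field of definition, we may assume that the compression is the generic fibre of a map $F\colon\cX=X\times B\dra\cY$ over a $k_1$-curve $B$. We take $\cY$ as in Lemma \ref{Lemma_Model}. Put $K=k_1(\cX)$, $L=k_1(\cY)$ and $m=[K:L]$. Shrinking $B$, choose a nowhere vanishing vector field $\partial$ on $B$, and view it as a vector field on $X\times B$. The formula
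$$
\partial'y=\tfrac1m\Tr_{K/L}(\partial y)\qquad(y\in L)
$$
defines a derivation of $L$ that agrees with $\partial$ on $k_1(B)$.

Let $w$ be a prime divisor of $\cY$ dominating $B$, and let $v$ be an extension of $w$ to $K$, with ramification index $e$. Lemma \ref{Lemma_Model} gives $a_\cX(v)\leq e$. On a smooth model of $\cX$ on which $v$ is a divisor, Cramer's rule shows that $\partial$ has a pole of order at most $a_\cX(v)-1$ along it. Thus $v(\partial y)>-e$ for $y\in\cO_w$. This holds for all $v$ above $w$, so $w(\partial'y)>-1$, that is, $\partial'y\in\cO_w$. After shrinking $B$, it follows that $\partial'$ is a regular vector field on the normal variety $\cY$. It therefore lifts to a regular vector field on the functorial resolution $\widetilde\cY$ \cite[Cor. 4.7]{GKK10}.

Extend $\partial'$ to $K$ and put $\xi=\partial-\partial'$. This derivation kills $k_1(B)$ and commutes with $G$. Let $f\colon X\dra\widetilde Y$ be the map between the geometric generic fibres. Then $\xi$ is an invariant rational vector field on $X$, and $df(\xi)$ is regular wherever $f$ is defined. We claim that $\xi=0$.

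Suppose that $d\geq 2$. The polar divisor $P$ of $\xi$ is invariant, and it is bounded by the ramification divisor $R\sim K_X-f^*K_{\widetilde Y}$. Hence $K_X-P$ is pseudo-effective. By Lemma \ref{Lemma_Forms}(a), $\cO_X(P)\cong\omega_X(-j)$ with $j\geq 0$. So $\xi$ is a section of $T_X\otimes\omega_X(-j)\cong\Omega_X^{d-1}(-j)$, and it vanishes by Lemma \ref{Lemma_Forms}(b). If $d=1$, then $\widetilde Y$ has positive genus, so every section of $f^*T_{\widetilde Y}$ comes from $\widetilde Y$. Hence $\xi(L)\subset L$. Since $\xi(y)$ has trace zero for $y\in L$, we again have $\xi=0$.

We have shown that $\partial L\subset L$. Consider the closure in $X\times X\times B$ of the relation $F(x,b)=F(x',b)$, taken on the open set where $F$ is \'etale. This closure is tangent to $\partial$, so it has the form $\Gamma\times B$. The field $L$ consists of the functions that are constant on the equivalence classes, so it is defined over $k_1$.
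\end{proof}

\begin{cor}\label{Cor_Common}
Let $X'$ and $X''$ be complete intersections of dimension $d\geq 1$ whose $2c$ equations form a generic family. Then $X'$ and $X''$ have no common non-uniruled compression of dimension $d$.
\end{cor}

\begin{proof}
Let $k_1$ be the algebraic closure of the field generated by the coordinates of the equations of $X'$. By Proposition \ref{Prop_Rigidity}, such a compression is birational to a variety defined over $k_1$. Since $X''$ is generic over $k_1$, this contradicts Lemma \ref{Lemma_Constant}.
\end{proof}

\section{Strong incompressibility of complete intersections}\label{Sect_Main}

\begin{theorem}\label{Thm_Main}
Suppose that $d\geq 2$ and that $G$ has $(\NU_d)$. Then for all large multiples $N$ of $|G|$, the generic complete intersection of degree $2N$ is strongly incompressible. In particular, there is a smooth projective strongly incompressible $G$-variety of dimension $d$ over every field of infinite transcendence degree over $\QQ$.
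\end{theorem}

\begin{proof}
By Proposition \ref{Prop_Specialization}, the generic complete intersections of degrees $N$ and $2N$ have no uniruled compression. Let $F_1',\dots,F_c',F_1'',\dots,F_c''\in S_N$ be generic, and apply Construction \ref{Constr_Degeneration} and Lemma \ref{Lemma_Products} to $F_i^0=F_i'F_i''$. The fibre $\cX_o$ has $2^c$ components $X_I$, one for each choice $I$ of a factor in every $F_i^0$. Each is a generic complete intersection of degree $N$. Let $X'$ and $X''$ be the components cut out by the $F_i'$ and by the $F_i''$, and put
$$
\Sigma_i=X'\cap\{F_i''=0\},\qquad\Sigma=\Sigma_1+\dots+\Sigma_c.
$$
The divisor $\Sigma$ has simple normal crossings, and adjunction gives
$$
(K_\cX+\cX_o)|_{X'}=K_{X'}+\Sigma.
$$

Let $Y$ be a compression of the geometric generic fibre of $\cX$. It is not uniruled, and it has dimension $d$ by Lemma \ref{Lemma_Dimension}. By semistable reduction, we can choose $B$ so that $Y$ has a model $\cY^0$ as in Section \ref{Sect_Nonuniruled}. Let $\cY$ be given by Lemma \ref{Lemma_Model}. We must show that $\Omega(\cX)=\Omega(\cY)$.

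\smallskip
Step 1: The fibre $\cY_o$ is reducible. Let $w_I$ be the restriction to $\Omega(\cY)$ of the valuation defined by $X_I$. It is divisorial, with uniformizer $s$. By (F4), its residue field defines a compression of $X_I$, so $w_I$ is not uniruled. By (F3), it is a component $Y_I$ of $\cY_o$. The components $Y'$ and $Y''$ that correspond to $X'$ and $X''$ are distinct, by Corollary \ref{Cor_Common}.

Since $\cY_o$ is connected, $Y'$ meets another component. The pair $(\cY,\cY_o)$ is $\QQ$-factorial and dlt, so the intersection contains an lc centre $Q$ of codimension $2$ in $\cY$, at whose generic point the pair has simple normal crossings \cite[Thm. 4.16]{Ko13}. There we can write $s=y_1y_2$, where $y_1$ is an equation of $Y'$. We regard $Q$ as a divisorial valuation of $\Omega(Y')$.

\smallskip
Step 2: Every extension of $Q$ to $\Omega(X')$ is centred at a component of some $\Sigma_J=\bigcap_{i\in J}\Sigma_i$, with $J\neq\emptyset$. Choose a resolution $p\colon W\to\cX$ with a morphism $q\colon W\to\cY$, such that $W_o$ and the exceptional locus form a divisor with simple normal crossing support. Let $\widetilde X'$ be the strict transform of $X'$. The extensions of $Q$ are the prime divisors $P\subset\widetilde X'$ with $q(P)=Q$.

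The function $q^*y_2$ vanishes on $P$ but not on $\widetilde X'$, so $P$ lies on a second component $E$ of $W_o$. Let $x_1$ and $x_2$ be equations of $\widetilde X'$ and $E$ at the generic point of $P$. Up to units,
$$
q^*y_1=x_1x_2^{\alpha},\qquad q^*y_2=x_2^{\beta}\qquad(\beta>0).
$$
Moreover, $P\to Q$ is generically \'etale. Hence a generator of $\omega_\cY(\cY_o)$ at the generic point of $Q$ pulls back to a generator of $\omega_W(\widetilde X'+E)$ at the generic point of $P$. This means that $a_\cY(E)=0$. Since $q(E)\supset Q$, Lemma \ref{Lemma_Model} gives $a_\cX(E)\leq 0$. Restricting $p^*(K_\cX+\cX_o)$ to $\widetilde X'$, we see that $a_\cX(E)$ is also the log discrepancy of $P$ for $(X',\Sigma)$. As $\Sigma$ has simple normal crossings, the centre of $P$ is one of its strata.

\smallskip
Step 3: The map $X'\dra Y'$ is birational. Let $k_1$ be the algebraic closure of the field generated by the coordinates of the $F_i'$. By Proposition \ref{Prop_Rigidity}, the map restricts to an equivariant finite \'etale morphism $f\colon U\to U'$ defined over $k_1$, where $U\subset X'$ is dense and open and $G$ acts freely on $U'$.

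Let $Z\subset\Sigma_J$ be the centre of an extension of $Q$, and let $x\in Z(\Omega)$ be generic over $k_1(F'')$, where $F''=(F_1'',\dots,F_c'')$. Since $\dim Z=d-|J|$, the pair $(x,F'')$ is a generic point over $k_1$ of the vector bundle on $X'$ defined by the conditions $F_i''(x)=0$, $i\in J$. In particular $x\in U$, and $F''$ is generic over $k_1(x)$ subject to these conditions.

Suppose that $f(x')=f(x)$ with $x'\neq x$. Then $x'$ is algebraic over $k_1(x)$, and $x'\notin Gx$ because the action on $U'$ is free. Since $S_N$ separates orbits, no $F_i''$ vanishes at $x'$. On the other hand, $f$ is finite and \'etale, so every component of $f^{-1}(f(Z\cap U))$ is the centre of an extension of $Q$. By Step 2 it lies in $\Sigma$, a contradiction. Thus $f$ has degree $1$. Exchanging some $F_i'$ with $F_i''$, we find that every $X_I\dra Y_I$ is birational.

\smallskip
Step 4: Conclusion. Any extension to $\Omega(\cX)$ of the valuation $Y'$ is non-uniruled, so it is some $X_I$ by Lemma \ref{Lemma_Products}. By Step 3, $X_I$ is then birational to $X'$. Both varieties have ample canonical class and torsion-free Picard group, so they are isomorphic by a map that preserves $\cO(1)$. Hence they are projectively equivalent. If $X_I\neq X'$, then some $F_i''$ is a $\GL(V)$-translate of a linear combination of $F_1',\dots,F_c'$. Its coordinates then have transcendence degree at most $c+(\dim V)^2$ over $k_1$, which is false for large $N$.

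So $X'$ is the only extension of $Y'$. It is unramified and has residue degree $1$. Therefore $[\Omega(\cX):\Omega(\cY)]=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm_Intro_RC} and \ref{Thm_Intro_Criterion}]
In Theorem \ref{Thm_Intro_Criterion}, the implications (iv) $\Rightarrow$ (i) $\Rightarrow$ (ii) are clear, and (ii) $\Rightarrow$ (iv) is Theorem \ref{Thm_Main}. Proposition \ref{Prop_Specialization} gives (ii) $\Rightarrow$ (iii), and Lemma \ref{Lemma_Forms}(c) gives the converse.

If $G$ acts faithfully on a rationally connected variety $Y$ of dimension $e\leq d$, it also acts faithfully on $Y\times\PP^{d-e}$. Thus the hypothesis of Theorem \ref{Thm_Intro_RC} implies (iii) over $\ol k$. Hence $G$ has $(\NU_d)$, and Theorem \ref{Thm_Main} applies.
\end{proof}

\section{Central subgroups and fixed divisors}\label{Sect_Central}

It remains to establish $(\NU_d)$ for groups that act on rationally connected $d$-folds. In this section we give a way to pass from dimension $d-1$ to dimension $d$.

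\begin{lemma}\label{Lemma_Three}
Let $Y$ be a smooth projective uniruled variety of dimension at least $2$, and let $\sigma\neq 1$ be an automorphism of finite order. Then $\sigma$ fixes pointwise at most two non-uniruled prime divisors.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ fixes three such divisors $D_1,D_2,D_3$. The $\langle\sigma\rangle$-equivariant minimal model program \cite{BCHM10,Pr21} does not contract them, by (F3). So we may replace $Y$ by a terminal variety with an equivariant Mori fibration $\pi\colon Y\to Z$. Each $D_i$ is $\QQ$-Cartier, and it is either $\pi$-ample or numerically $\pi$-trivial. In the second case it would be a union of fibres, hence uniruled. So the $D_i$ are $\pi$-ample. In particular they dominate $Z$, and $\sigma$ acts trivially on $Z$.

If the general fibre is $\PP^1$, then $\sigma$ fixes three of its points, so $\sigma=1$. Otherwise $D_1\cap D_2$ has a component of codimension $2$. At its generic point the terminal variety $Y$ is smooth, while the fixed locus of $\sigma$ is singular. This is impossible.
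\end{proof}

\begin{prop}\label{Prop_Central}
Let $d\geq 2$ and let $C\neq 1$ be a maximal cyclic subgroup of the centre of $G$. Suppose that $\ol G=G/C$ has $(\NU_{d-1})$, and that either $d=2$ or $G=C\times\ol G$. Then $G$ has $(\NU_d)$.
\end{prop}

\begin{proof}
Let $D_1,D_2,D_3\subset\ol\PP$ be complete intersections of dimension $d-1$ for the group $\ol G$, whose equations together form a generic family. By Proposition \ref{Prop_Specialization} and Corollary \ref{Cor_Common}, we may assume that they have no uniruled compression and that no two have a common compression.

Let $U$ be a representation of $G$ on which $C$ acts through a faithful character. If $G=C\times\ol G$, we take $\dim U=1$. There are equivariant rational maps $D_i\dra\PP(U)$. This is trivial if $\dim U=1$. If $d=2$, it follows from Tsen's theorem, applied to the twist of $\PP(U)$ over $\Omega(D_i)^{\ol G}$. We identify $D_i$ with the graph of this map. It lies in the divisor
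$$
E=\ol\PP\times\PP(U)\ \subset\ M=\ol\PP\times\mathrm{Bl}_0U.
$$
The group $C$ fixes $E$ pointwise and acts faithfully on its normal bundle.

Choose an invariant affine open set $M^0\subset M$ meeting every $D_i$. Let $\mathfrak a\subset\Omega[M^0]^G$ be the ideal of invariants vanishing on $D=\bigcup D_i$. Let $\Lambda\subset\mathfrak a$ be spanned by finitely many generators of $\mathfrak a$ and by their products with generators of $\Omega[M^0]^G$. Then $\Lambda$ defines a quasi-finite morphism on $M^0\setminus D$. By Bertini's theorem, $\dim M-d$ general elements of $\Lambda$ cut out an irreducible $d$-fold there; let $X$ be its closure. At the generic point of $D_i$ the action of $\ol G$ on $E$ is free, so these elements generate the ideal of $D_i$ in $E$. Hence $X$ contains $D_i$, and at its generic point $X$ is smooth and transversal to $E$. In particular, $X$ is a faithful $G$-variety.

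Let $Y$ be a smooth projective model of a compression of $X$, and let $w_i$ be the restriction to $\Omega(Y)$ of the valuation $D_i$. It is nontrivial, because $C$ acts trivially on $D_i$ but not on $Y$. The kernel of the action of $G$ on $\kappa(w_i)$ contains $C$, so it equals $C$ by (F4) and maximality. Thus $\kappa(w_i)$ defines a compression of the $\ol G$-variety $D_i$. It follows that $\dim Y=d$ and that the $w_i$ are distinct and non-uniruled. By (F3) they are divisors on $Y$, fixed pointwise by $C$. Lemma \ref{Lemma_Three} shows that $Y$ is not uniruled.
\end{proof}

\section{Strongly incompressible varieties for abelian groups}\label{Sect_Abelian}

For the prime $2$, the induction has to start in dimension $2$. Recall that a minimal rational $G$-surface is either a conic bundle over $\PP^1$, or a del Pezzo surface whose invariant Picard group has rank $1$ \cite{DI09}. By (F5), passing to a minimal model preserves the existence of fixed points for abelian subgroups. We will often use that the stabilizer of a smooth point acts faithfully on the tangent space.

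\begin{lemma}[{cf. \cite[Prop. 8.6]{RY01}}]\label{Lemma_FixedPoints}
If $G$ does not have $(\NU_2)$, then it acts faithfully on a minimal rational $G$-surface on which every abelian subgroup of rank at most $2$ has a fixed point.
\end{lemma}

\begin{proof}
Let $V$ be as in Section \ref{Sect_CI}, and let $A\subset G$ be abelian of rank at most $2$. Then $V$ contains a faithful $2$-dimensional representation of $A$. By the no-name lemma, $V$ is $A$-birational to the product of this representation with a trivial $A$-variety $\PP^r$. Choose a smooth projective $G$-model $M$ of $V$ on which the resulting maps to $\PP^r$ are morphisms, for all $A$. By (F5), $A$ has a fixed point on the geometric generic fibre of its map. Hence the fixed locus of $A$ has codimension at most $2$ in $M$.

Let $X\subset M$ be the preimage of a general $2$-dimensional linear section of $M/G$, in some projective embedding. It is a smooth faithful $G$-surface that meets all these fixed loci, and $q(X)=0$ by the Lefschetz hyperplane theorem. By hypothesis and Lemma \ref{Lemma_Dimension}, $X$ compresses onto a uniruled surface. This surface has irregularity $0$, so it is rational. We conclude by (F5).
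\end{proof}

\begin{lemma}\label{Lemma_Eight}
The group $A=(\ZZ/2\ZZ)^3$ has $(\NU_2)$.
\end{lemma}

\begin{proof}
Otherwise, let $Y$ be given by Lemma \ref{Lemma_FixedPoints}. The group $A$ has no fixed point on $Y$. At a fixed point of a Klein subgroup, two of its involutions act as reflections. Hence at least six of the seven involutions of $A$ fix a curve.

Case 1: $Y$ is a conic bundle. The kernel $A_0$ of the action on the base has order at most $4$. No Klein subgroup acts faithfully on the base, since it would have no fixed point. So $A/A_0$ has order $2$. An involution outside $A_0$ can only fix curves in the two invariant fibres. These fibres are smooth, because a singular point would be fixed by $A$. Each of them is fixed pointwise by at most one involution. So at most five involutions fix a curve, a contradiction.

Case 2: $Y$ is a del Pezzo surface of invariant Picard rank $1$. The divisorial part $D_\sigma$ of the fixed locus of $\sigma$ is smooth and invariant. If nonempty, it is ample, hence irreducible. Two of these curves meet transversally, and in at least two points because $A$ has no fixed point. No three have a common point. Choose $D=D_\sigma$ of least positive degree, so that $D\cdot D_\tau\geq D^2$ for each of the other curves $D_\tau$, of which there are at least five. The Klein group $A/\langle\sigma\rangle$ acts faithfully on $D$, with nontrivial stabilizers at the points of $D\cap D_\tau$. The Hurwitz formula gives
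$$
K_Y\cdot D+D^2\ \geq\ -8+\sum_{\tau\neq\sigma}D\cdot D_\tau\ \geq\ -8+D^2+4\cdot 2.
$$
This contradicts the ampleness of $-K_Y$.
\end{proof}

\begin{theorem}\label{Thm_Abelian}
Let $d\geq 2$. If $G$ has an abelian subgroup of rank greater than $d$, then $G$ has $(\NU_d)$.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop_Specialization}, we may assume that $G=(\ZZ/p\ZZ)^{d+1}$ for a prime $p$. Apply Proposition \ref{Prop_Central} inductively, with $C=\ZZ/p\ZZ$. For odd $p$ the induction starts at $d=1$, since $(\ZZ/p\ZZ)^2$ does not embed in $\PGL_2(\Omega)$. For $p=2$ it starts with Lemma \ref{Lemma_Eight}.
\end{proof}

\begin{cor}\label{Cor_Jordan}
If $d\geq 2$ and $\ed_\Omega(G)>d\,J(d)$, then $G$ has $(\NU_d)$.
\end{cor}

\begin{proof}
Suppose not. By Theorem \ref{Thm_Intro_Criterion}, $G$ acts faithfully on a rationally connected $d$-fold, so it has an abelian subgroup $A$ of index at most $J(d)$. The rank of $A$ is at most $d$ by Theorem \ref{Thm_Abelian}. Inducing from $A$ gives a faithful representation of $G$ of dimension at most $d\,J(d)$.
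\end{proof}

\section{Strongly incompressible surfaces}\label{Sect_Surfaces}

Our goal is the following result. We write $\ed$ for $\ed_\Omega$, which equals $\ed_{\ol k}$.

\begin{theorem}\label{Thm_Surfaces}
If $\ed(G)\geq 3$, then $G$ has $(\NU_2)$.
\end{theorem}

Throughout this section we assume that $G$ does not have $(\NU_2)$, and we prove that $\ed(G)\leq 2$. By Proposition \ref{Prop_Specialization}, the assumption passes to nontrivial subgroups. By Theorem \ref{Thm_Abelian}, all abelian subgroups of $G$ have rank at most $2$.

An \emph{odd dihedral} group is a dihedral group of order $2r$ with $r\geq 3$ odd. Nontrivial cyclic groups and odd dihedral groups have essential dimension $1$, and $\ed(S_4)=2$ \cite{BR97}. Essential dimension is subadditive on products and does not increase on passing to a subgroup.

\subsection{Groups with nontrivial centre}

\begin{lemma}\label{Lemma_Centre}
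Let $Z$ be the centre of $G$.
\begin{enumerate}[\upshape(a)]
\item If $Z$ is not cyclic, then $G$ is abelian.
\item If $Z\neq 1$ and $\ed(G)>2$, then $Z$ is cyclic of odd order and $G/Z$ contains $A_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{Prop_Central}, $G/C$ embeds in $\PGL_2(\Omega)$ for every maximal cyclic subgroup $C\neq 1$ of $Z$.

(a) Suppose that $G$ is not abelian. For any such $C$, the group $G/C$ has the nontrivial central subgroup $Z/C$, with noncyclic quotient. So $G/C$ is a nonabelian dihedral group and $Z/C$ has order $2$. Hence $Z$ contains two distinct involutions $z_1,z_2$. Choose maximal cyclic subgroups $C_i\ni z_i$ of $Z$; then $C_1\cap C_2$ has odd order.

For each $i$, half of the elements of $G$ map to reflections in $G/C_i$, and none of these is central. So some $g$ maps to a reflection for both values of $i$. Then $g^2\in C_1\cap C_2$, and an odd power of $g$ is a noncentral involution. Together with $z_1$ and $z_2$ it generates $(\ZZ/2\ZZ)^3$, a contradiction.

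(b) By (a), $Z$ is cyclic, so $\ol G=G/Z$ embeds in $\PGL_2(\Omega)$. An embedding $Z\subset\Omega^\times$ determines a class in $H^2(\ol G,\Omega^\times)$. For finite subgroups of $\PGL_2(\Omega)$, this group has order at most $2$ and is generated by the class of the preimage in $\GL_2(\Omega)$. Since $\ed(G)>2$, the group $G$ does not embed in $\GL_2(\Omega)$, so our class is trivial. Thus $G\subset\ol G\times\Omega^\times$.

The centre of $G$ is then the preimage of the centre of $\ol G$, so the latter is trivial. If $\ol G$ were trivial or odd dihedral, we would have $\ed(G)\leq 2$. Hence $\ol G$ contains $A_4$. The commutator subgroup of the preimage of $A_4$ is a Klein group that meets $Z$ trivially. As $G$ does not contain $(\ZZ/2\ZZ)^3$, the order of $Z$ is odd.
\end{proof}

\subsection{Conic bundles}

\begin{lemma}\label{Lemma_Conic}
Suppose that $G$ acts faithfully on a conic bundle $\pi\colon Y\to\PP^1$ and that every abelian subgroup has a fixed point. Then $\ed(G)\leq 2$.
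\end{lemma}

\begin{proof}
Let $G_0$ be the kernel of the action on the base. It acts faithfully on a general fibre. We begin with two remarks.
\begin{enumerate}[\upshape(i)]
\item No Klein subgroup of $G$ acts faithfully on the base.
\item Let $\Gamma\subset G_0$ be a Klein subgroup fixing a point $y$. Then $y$ is the singular point of a fibre, since otherwise $\Gamma$ would act faithfully on the tangent line to the fibre. The stabilizer of $y$ centralizes the element of $\Gamma$ that acts as $-1$ on $T_yY$. The group $G_0$ fixes $y$ and preserves the nondegenerate quadratic form given by the leading term of $\pi$, so it embeds in $\mathrm{O}_2(\Omega)$.
\end{enumerate}
It follows that $G_0$ is always cyclic or dihedral, where the Klein group counts as dihedral. Let $Z$ be the centre of $G$.

Case 1: $Z\neq 1$. Suppose that $\ed(G)>2$. By Lemma \ref{Lemma_Centre}(b), $|Z|$ is odd and there is a subgroup $T\supset Z$ with $T/Z\cong A_4$. Its Sylow $2$-subgroup $\Gamma$ is a normal Klein group, whose involutions are conjugate in $T$. Thus $\Gamma\subset G_0$ by (i). Let $y$ be a fixed point of $\Gamma\times Z$. This group does not embed in $\mathrm{O}_2(\Omega)$, so $Z$ acts nontrivially on the base. The image of $T$ in $\PGL_2(\Omega)$ has odd order, so it is cyclic and has the same fixed points as the image of $Z$. Hence $T$ fixes $\pi(y)$, and therefore $y$. This contradicts (ii).

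In the remaining cases $Z=1$, so $G$ has no normal subgroup of order $2$. Hence $G_0$ is a Klein group, an odd dihedral group, or a cyclic group of odd order.

Case 2: $Z=1$ and $G_0$ is a Klein group. Then $G$ permutes the involutions of $G_0$ transitively. The centralizer $A$ of $G_0$ is abelian by Lemma \ref{Lemma_Centre}(a). If $A=G_0$, then $G$ is $A_4$ or $S_4$, and we are done. Otherwise, let $y$ be a fixed point of $A$. The nontrivial normal subgroup $A/G_0$ of $G/G_0$ fixes $\pi(y)$, so it has exactly two fixed points on the base. Hence a subgroup of index at most $2$ in $G$ fixes $\pi(y)$, and therefore $y$. This subgroup is still transitive on the involutions of $G_0$, which contradicts (ii).

Case 3: $Z=1$ and $G_0$ is odd dihedral or cyclic of odd order. Let $R$ be the largest subgroup of odd order in $G_0$. A generator of $R$ has two fixed points on a general fibre (if $R\neq 1$), with mutually inverse multipliers, and its conjugates have the same multipliers. So each element of $G$ acts on $R$ trivially or by inversion.

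If $G_0$ is odd dihedral, it follows that $G$ acts on it by inner automorphisms, so $G\cong G_0\times G/G_0$. By (i), $G/G_0$ is cyclic or odd dihedral, and $\ed(G)\leq 2$.

If $G_0=R$, any Klein subgroup of $G/G_0$ would lift to $G$. So again $G/G_0$ is cyclic or odd dihedral. Let $O$ be the preimage of its largest subgroup of odd order. Then $R$ is central in $O$ and $O/R$ is cyclic, so $O$ is abelian of rank at most $2$. We have $G=O\rtimes\langle\tau\rangle$, with $\tau$ of $2$-power order. The element $\tau^2$ acts trivially on $R$ and on $O/R$, hence on $O$. Since $Z=1$, we get that $\tau^2=1$ and that $\tau$ inverts $O$. Thus $G$ embeds in a product of two odd dihedral groups, and $\ed(G)\leq 2$.
\end{proof}

\subsection{End of the classification}

\begin{proof}[Proof of Theorem \ref{Thm_Surfaces}]
Let $Y$ be given by Lemma \ref{Lemma_FixedPoints}. Every abelian subgroup of $G$ has a fixed point on $Y$. In view of Lemma \ref{Lemma_Conic}, we may assume that $Y$ is a del Pezzo surface.

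Duncan \cite[Thm. 1.4]{Du16} proved that a del Pezzo $G$-surface of degree at least $3$, on which all abelian subgroups have fixed points, is a compression of a linear representation. So $\ed(G)\leq 2$ if $K_Y^2\geq 3$.

If $K_Y^2=2$ and $G$ contains the Geiser involution, then the centre of $G$ has even order, and $\ed(G)\leq 2$ by Lemma \ref{Lemma_Centre}(b). If $G$ does not contain it, then $G$ acts faithfully on the plane $\PP(H^0(Y,-K_Y)^\vee)$, which is a compression of a linear representation. Finally, if $K_Y^2=1$, then $G$ fixes the base point of $|-K_Y|$, so it embeds in $\GL_2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Intro_List} and Corollary \ref{Cor_Intro}]
Part (a) of the theorem is Proposition \ref{Prop_Upper}. Parts (b)--(d) follow by combining Theorem \ref{Thm_Main} with Theorem \ref{Thm_Surfaces}, Theorem \ref{Thm_Abelian} and Corollary \ref{Cor_Jordan}.

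In the corollary, necessity is part (a), and sufficiency for $d=2$ is part (b). An abelian group with $\ed_k(G)>d$ has rank greater than $d$, so part (c) applies. For $p>d+1$, a $p$-group that acts faithfully on a rationally connected $d$-fold is abelian of rank at most $d$ \cite[Thm. 2.2]{Xu20}, and so has essential dimension at most $d$. The last case therefore follows from Theorem \ref{Thm_Intro_RC}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{Lemma_Model}}\label{Appendix}

By (F1), $K_{\cY^0}$ is pseudo-effective over $B$. Run the minimal model program over $B$ with scaling of a general ample $\QQ$-divisor $\Theta$. By \cite[Cor. 1.4.2]{BCHM10}, we obtain $\QQ$-factorial terminal models
$$
\cY^0\dra\cY^1\dra\cY^2\dra\cdots
$$
and non-increasing numbers $\lambda_i\to 0$ with the following properties. If $\Theta_i$ is the transform of $\Theta$, then $K_{\cY^i}+\lambda_i\Theta_i$ is nef over $B$, and the map $\cY^0\dra\cY^i$ does not decrease log discrepancies for the boundary $\lambda_i\Theta$. If the program stops, we continue with the identity and put $\lambda_i=0$. The fibre over $o$ is numerically trivial over $B$, so the pairs $(\cY^i,\cY^i_o)$ are dlt.

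Only finitely many steps contract a divisor. Log discrepancies strictly increase over the locus where a step is not an isomorphism \cite[Lemma 3.38]{KM98}. Hence the number of lc centres of $(\cY^i,\cY^i_o)$ does not increase, and it drops whenever a step fails to be an isomorphism at the generic point of one of them. We can therefore choose $\cY=\cY^{i_0}$ so that all later steps are isomorphisms at the generic points of all divisors and of all lc centres. For $v$ as in the lemma, we then have $a_{\cY^i}(v)=a_\cY(v)$ for $i\geq i_0$.

Choose an effective Cartier divisor $\Theta'$ on $\cX$ such that $E(\Theta')\geq E(\Theta)$ for every prime divisor $E\subset\cX$. Here $E(\,\cdot\,)$ denotes the order of vanishing of the pullback along $E$. Fix $i\geq i_0$. Let $p\colon W\to\cX$ be a projective resolution on which $v$ is a divisor and which has a morphism $q\colon W\to\cY^i$. Define all canonical divisors by a single rational top form on $\cY^0$, and put
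$$
D=p^*(K_\cX+\cX_o+\lambda_i\Theta')-q^*(K_{\cY^i}+\cY^i_o+\lambda_i\Theta_i).
$$
Then $-D$ is $p$-nef. By the Hurwitz formula, the coefficient in $D$ of a prime divisor $E\subset W$ is
\begin{equation}\label{Eq_Coefficient}
\bigl(a_{\cY^i}(E)-\lambda_iE(\Theta_i)\bigr)-\bigl(a_\cX(E)-\lambda_iE(\Theta')\bigr).
\end{equation}
The first bracket is at least $a_{\cY^0}(E)-\lambda_iE(\Theta)$. So if $E$ is not $p$-exceptional, the coefficient is at least $a_{\cY^0}(E)-a_\cX(E)$. This number is nonnegative. Indeed, if $E$ lies over $o$, then $a_\cX(E)=0$ and $(\cY^0,\cY^0_o)$ is lc. Otherwise $a_\cX(E)=1$, and $a_{\cY^0}(E)\geq 1$ because $\cY^0$ is smooth.

Thus $p_*D\geq 0$, and the negativity lemma \cite[Lemma 3.39]{KM98} gives $D\geq 0$. Applying \eqref{Eq_Coefficient} to $v$, we obtain
$$
a_\cX(v)\leq a_\cY(v)+\lambda_i\,v(\Theta').
$$
Since $\Theta'$ does not depend on $i$, the lemma follows by letting $i\to\infty$. \qed

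\end{document}
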